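\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\shm}{\underline{\rm SHM}}
\newcommand{\shi}{\underline{\rm SHI}}
\newcommand{\khm}{\underline{\rm KHM}^-}
\newcommand{\khi}{\underline{\rm KHI}^-}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{The minus versions of monopole and Heegaard link Floer homology are isomorphic}
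\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the minus version of monopole knot homology, which Li defined as a direct limit of sutured monopole homologies, is isomorphic to $HFK^-$ as a graded module. The same holds for every link with rationally null-homologous components in a closed oriented $3$-manifold, over the polynomial ring with one variable for each component. The known isomorphism between sutured monopole and sutured Heegaard Floer homology enters only through graded dimensions. We show that these dimensions determine every cube of bypass maps, up to isomorphism and units. For knots in rational homology spheres, we deduce the instanton analogue from the Kronheimer--Mrowka conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Statement of results}
Kronheimer and Mrowka \cite{KM} used sutured manifolds to define monopole and instanton counterparts of the hat version of knot Floer homology \cite{OS04,Ras}. Li \cite{Li} then took direct limits under bypass maps and obtained graded modules $\khm(Y,K)$ over $\R[U]$ and $\khi(Y,K)$ over $\C[U]$. Here $\R$ is the Novikov field over $\F=\Z/2$. He proved that these modules share five formal properties with $HFK^-$ and proposed them as candidates for its counterparts. His model was the theorem of Etnyre, Vela-Vick and Zarev \cite{EVZ} that the same limit in Heegaard Floer theory is $HFK^-$.

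Ghosh and Li \cite{GL} extended the construction to links. Ghosh, Li and Wong \cite{GLW} studied the resulting tau invariants of knots in $S^3$ and identified the monopole one with the Ozsv\'ath--Szab\'o invariant. Ghosh and Zemke \cite{GZ} proved a connected sum formula. The isomorphism between sutured monopole and sutured Heegaard Floer homology, due to Lekili \cite{Lek} and to Baldwin and Sivek \cite{BS21}, identifies $\khm$ with $HFK^-\otimes\R$ as a graded vector space. Baldwin and Sivek can choose it to match a given contact element, but these results do not compare the bypass maps, and so they do not compare the actions of $U$. In this paper we determine the module.

\begin{thm}\label{knots}
Suppose $K$ is an oriented null-homologous knot in a closed connected oriented $3$-manifold $Y$, and fix a Seifert surface. Then there is an isomorphism of $\R[U]$-modules
$$\khm(Y,K)\cong HFK^-(Y,K)\otimes_\F\R$$
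that preserves the Alexander grading.
\end{thm}

For a link $L$ with $r$ components, $HFL^-(Y,L)$ denotes the module over $\F[U_1,\dots,U_r]$ of \cite{OS08}, summed over all spin$^c$ structures. Thus each component carries two base points, of which one is blocked and the other is recorded by $U_i$.

\begin{thm}\label{links}
Suppose $L\subset Y$ is an oriented link whose $r$ components are rationally null-homologous, and fix a rational Seifert surface for each. Then there is an isomorphism of $\R[U_1,\dots,U_r]$-modules
$$\khm(Y,L)\cong HFL^-(Y,L)\otimes_\F\R$$
that preserves the relative Alexander multi-grading.
\end{thm}

Both theorems come from a statement about sutured manifolds. Recall that a balanced sutured manifold is \emph{strongly balanced} if $\chi(R_+)=\chi(R_-)$ holds on each boundary component.

\begin{thm}\label{cube}
Suppose $(M,\ga)$ is strongly balanced and $\alpha_1,\dots,\alpha_m$ are disjoint bypass arcs. For $I\subset\{1,\dots,m\}$, let $\ga_I$ be the result of the bypasses along the $\alpha_i$ with $i\in I$. Then there are isomorphisms
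$$\theta_I:\shm(-M,-\ga_I)\to SFH(-M,-\ga_I)\otimes_\F\R$$
that intertwine all the bypass maps from $\ga_I$ to $\ga_{I\cup\{i\}}$, each up to a unit. Given finitely many surfaces whose boundaries miss the arcs, the $\theta_I$ can be chosen homogeneous for the associated multi-grading, of a degree independent of $I$.
\end{thm}

These isomorphisms come from a counting argument, and we do not claim that they are natural.

In instanton theory, Kronheimer and Mrowka conjectured that $\shi(M,\ga)\cong SFH(M,\ga;\C)$ \cite[Conjecture 7.24]{KM}. Baldwin, Li, Sivek and Ye \cite{BLSY} recently constructed a spectral sequence in this direction, and the isomorphism is announced in the preprint \cite{Iso}. We do not rely on that preprint. Instead we state the special case that we need as a hypothesis.

\begin{thm}\label{inst}
Suppose that $\dim\shi(M,\ga)=\dim SFH(M,\ga;\C)$ whenever $M$ is a knot complement in a rational homology sphere and $\ga$ is a pair of parallel essential curves. Let $K$ be a null-homologous knot in a rational homology sphere $Y$. Then the following hold.

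(1) $\khi(Y,K)\cong HFK^-(Y,K;\C)$ as $\C[U]$-modules.

(2) If the assumed equality holds in each Alexander grading, up to an overall shift, then the isomorphism in (1) can be chosen to preserve the Alexander grading.
\end{thm}

We do not prove an instanton version of Theorem \ref{links}.

\subsection{Outline of the proof}
The rank of one bypass map is determined by the three dimensions in its exact triangle. A composition of bypass maps, such as $U^k$, comes with no such triangle. In Section \ref{sec_kernels} we supply one. We chain the bypass arcs together, drill out a parallel copy of the chain, and twist the sutures many times along the new tube. One graded piece of the resulting homology maps onto the kernel of the composition. Drilling and twisting were used by Li and Ye \cite{LY1} to recover the homology of a sutured manifold inside that of a tangle complement. For our arcs the construction can be iterated, and it shows that intersections of kernels have the same dimension in the two theories.

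Ranks classify graded modules in one variable, but not in several. In Section \ref{sec_iso} we add copies of a solid torus whose homology contains a plane with three distinguished lines. Intersections of kernels then compute the dimension of the space of homomorphisms from any configuration of subspaces over $\F$. A variant of a theorem of Auslander \cite{Aus} shows that the configurations of kernels in the two theories are isomorphic. We then realize the graphs of bypass maps as kernels, which proves Theorem \ref{cube}.

Section \ref{sec_limit} passes to the direct limit and extends the theorem of \cite{EVZ} to links. Section \ref{sec_inst} proves Theorem \ref{inst} by a shorter argument that is special to one variable.

\section{Preliminaries}
\subsection{Sutured monopole and Heegaard Floer homologies}
All our sutured manifolds are strongly balanced. We write
$$\bG(M,\ga)=\shm(-M,-\ga),\qquad \bH(M,\ga)=SFH(-M,-\ga;\F).$$
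These are finite dimensional vector spaces over $\R$ and $\F$, respectively. The symbol $\SH$ stands for either one, and $\doteq$ means equality up to a unit. A \emph{surface} is properly embedded and oriented, has no closed components, and each of its boundary circles meets $\ga$ transversely and non-trivially.

A \emph{bypass arc} is an embedded arc in $\partial M$ that meets $\ga$ transversely in its end points and one interior point. A disk neighborhood of it meets $\ga$ in three parallel strands. The bypass replaces them by a cap, a cup, and a \emph{through strand} joining two diagonally opposite ends. We call the new suture $\ga'$. Inserting the mirror image of this diagram instead gives a suture $\ga''$.

\begin{thm}\label{facts}
The following hold in both theories.

(1) Suppose $M\subset{\rm int}(M_1)$. A contact structure on $M_1\setminus{\rm int}(M)$ with dividing set $\ga\cup\ga_1$ induces a gluing map $\SH(M,\ga)\to\SH(M_1,\ga_1)$. Up to units, these maps are isotopy invariant and respect composition. An invariant collar induces the identity, and a contact $1$-handle induces an isomorphism. In particular, the maps of bypasses and contact handles attached in disjoint regions commute up to units.

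(2) The bypass maps form an exact triangle
$$\SH(M,\ga'')\to\SH(M,\ga)\to\SH(M,\ga')\to\SH(M,\ga'').$$

(3) A surface $S$ induces a $\frac12\Z$-grading $\gr_S$, and finitely many surfaces induce a multi-grading. Bypasses and contact handles attached away from $\partial S$ preserve $\gr_S$. So does an isotopy of $S$ that keeps $\partial S$ transverse to $\ga$. Positive and negative stabilizations of $S$ shift $\gr_S$ by opposite constants $\pm\frac12$, the same in both theories. If $S$ is a disk meeting $\ga$ in $2m$ points, then $\gr_S+\frac{m-1}{2}$ takes values in $\{0,1,\dots,m-1\}$.

(4) The homology of a disjoint union is the tensor product of the homologies. This identification respects gradings and, up to units, handle maps on each factor.
\end{thm}

For $\bG$, parts (1) and (2) are in \cite{BS16,Li18}, and (3) is in \cite{Li,GL,Wang}; see also \cite[Section 2]{LY2}. There $\gr_S$ is defined under a parity condition on $S$, and the stabilization rule extends it to all $S$. The isomorphism in (4) is induced by an excision cobordism \cite{KM}. This cobordism is a product over the sutured manifolds, so it commutes with the surgeries that define handle maps. For $\bH$, see \cite{HKM,JZ} for (1) and (4), \cite{EVZ,LS} for (2), and \cite{Juh08,Juh10,LY3} for (3).

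The only comparison between the two theories that we use is the following. It rests on the isomorphism for closed manifolds \cite{KLT}.

\begin{thm}[{\cite{Lek,BS21}; for the gradings, \cite[Section 3]{LY2}}]\label{compare}
Suppose $S_1,\dots,S_r$ are surfaces in $(M,\ga)$. Then there is a vector $o$ such that, in every multi-degree $v$,
$$\dim_\R\bG(M,\ga)_v=\dim_\F\bH(M,\ga)_{v+o}.$$
\end{thm}

When the homology is non-zero, the $i$-th coordinate of $o$ is the difference between the largest values of $\gr_{S_i}$ in the two theories. We call it the \emph{offset} of $S_i$. It is unchanged by isotopies of $S_i$.

Since $\partial S$ can be isotoped off a disk, every bypass map is homogeneous for $\gr_S$, with the same degree in both theories. We need this degree in one case.

\begin{lem}\label{degree}
Suppose $\partial S$ crosses the disk of a bypass triangle along the bypass arc of $\ga$. For $\ga'$ and $\ga''$, isotope it within the disk so that it meets only the through strand. Then the maps $\SH(M,\ga'')\to\SH(M,\ga)\to\SH(M,\ga')$ have the same degree $d=\pm\frac12$. The sign depends only on whether $\partial S$ enters the disk in $R_+$ or in $R_-$.
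\end{lem}
\begin{proof}
Push $\partial S$ off the disk to one side, so that all three maps preserve the grading. For $\ga$ this isotopy is transverse. For $\ga'$ and $\ga''$ it is a stabilization, whose bigon is cut off by the cap. The two bigons lie on the same side of $\partial S$, in regions of opposite signs. Hence the two stabilizations have opposite signs, and Theorem \ref{facts}(3) applies.
\end{proof}

\subsection{Twisting along an annulus}
Suppose an annulus $A\subset\partial M$ meets the suture in two spanning arcs, and label its ends as initial and terminal. Dehn twists along $A$ produce sutures $\Ga_n$. There are two bypasses in $A$ from $\Ga_{n-1}$ to $\Ga_n$, whose maps we call $\psi_+$ and $\psi_-$. The third sutures of their triangles are called $\Ga_+$ and $\Ga_-$. Each meets $A$ in a core circle and one boundary-parallel arc at each end. For $\Ga_+$, the region on the initial side of the core circle lies in $R_-$; for $\Ga_-$ it lies in $R_+$. See \cite[Section 3]{LY1}.

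Let $\ep$ be the map of the contact $2$-handle attached to $(M,\Ga_n)$ along the core of $A$. The two bypasses stabilize the Legendrian cocore of this handle. So Theorem \ref{facts}(1) gives
\begin{equation}\label{fill}
\ep\circ\psi_\pm\doteq\ep.
\end{equation}

\begin{lem}\label{annulus}
Suppose $\partial S$ crosses $A$ in $q>0$ parallel arcs, running from the terminal to the initial end. Then there are gradings of the form $\eta\gr_S/q+{\rm constant}$, called \emph{levels}, for which the following triangles are exact for $n\geq2$:
\begin{gather}
\SH(\Ga_{n-1})_{a-1}\xrightarrow{\psi_+}\SH(\Ga_n)_a\to\SH(\Ga_+)_a\to\SH(\Ga_{n-1})_{a-1},\label{plus}\\
\SH(\Ga_{n-1})_{a}\xrightarrow{\psi_-}\SH(\Ga_n)_a\to\SH(\Ga_-)_{a-n}\to\SH(\Ga_{n-1})_{a}.\label{minus}
\end{gather}
The sign $\eta$ is universal, and the constants depend only on the curves in $A$.
\end{lem}
\begin{proof}
The degree of each map is found by pushing $\partial S$ off the bypass disk inside $A$. It is $q$ times a number that depends neither on the theory nor on anything outside $A$. So we can read it off from the complement of the unknot, with $S$ a disk, and we index the twists as in that case. There $\SH(\Ga_n)$ has dimension one in each of $n$ consecutive degrees. The maps $\psi_\pm$ are injective, and their images miss opposite extreme degrees \cite[Sections 5.1 and 5.2]{Li}. Number the degrees $0,\dots,n-1$, starting with the one missed by $\psi_+$.
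\end{proof}

We are free to add a common constant to all the levels.

\subsection{A sutured solid torus}\label{torus}
Let $\ga^{2j}$ consist of $2j$ longitudes of a solid torus. Then $\SH(\ga^{2j})$ has dimension $2^{j-1}$ \cite{Li,Juh10}. For $j\geq2$, an arc of a meridian that joins three consecutive sutures is a bypass arc. Both other sutures in its triangle are isotopic to $\ga^{2j-2}$. By counting dimensions, the triangle is a short exact sequence
\begin{equation}\label{ses}
0\to\SH(\ga^{2j-2})\xrightarrow{\iota}\SH(\ga^{2j})\xrightarrow{\phi}\SH(\ga^{2j-2})\to0.
\end{equation}
Let $V$ be the solid torus with suture $\ga^6$. Choose three such arcs $\beta_1,\beta_2,\beta_3$ on different meridians, centered on the first, third and fifth sutures. Call their maps $\iota_i$ and $\phi_i$. Let $D$ be a meridian disk that misses the arcs and meets $\ga^6$ six times. Let $E\subset\SH(V)$ be the summand with $\gr_D=0$.

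\begin{lem}\label{lines}
The space $E$ has dimension two, and the kernels $\ell_i$ of $\phi_i|_E$ are three distinct lines.
\end{lem}
\begin{proof}
Grade each group by a meridian disk that meets the suture minimally. By Lemma \ref{degree}, all the $\iota_i$ and $\phi_i$ have the same degree $d=\pm\frac12$. So \eqref{ses} shows that $\SH(\ga^4)$ has dimension one in degrees $\pm d$, that $\dim E=2$, and that $\ell_i=\iota_i(\SH(\ga^4)_{-d})$.

For $i\neq j$ the two bypasses are disjoint, so they can be attached in the other order. Thus $\phi_j\iota_i$ equals, up to a unit, a composition
$$\SH(\ga^4)\xrightarrow{\phi}\SH(\ga^2)\xrightarrow{\iota}\SH(\ga^4).$$
Here $\phi$ is onto and has degree $d$, and $\iota$ is injective. The composition is therefore non-zero in degree $-d$, and $\phi_j(\ell_i)\neq0$.
\end{proof}

From now on we keep $D$ fixed, so that the bypass maps preserve $\gr_D$. We regard each $\phi_i|_E$ as a linear functional on $E$.

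\section{Kernels of bypass maps}\label{sec_kernels}
\subsection{Drilling a boundary-parallel arc}
\begin{defn}
A \emph{test arc of length $k$} in $(M,\ga)$ is an embedded arc $\delta\subset\partial M$ with end points on $\ga$ that starts into $R_-$, ends from $R_+$, and crosses $\ga$ in $2k+1$ interior points.
\end{defn}

Push the interior of $\delta$ into $M$, and remove a neighborhood of the resulting arc to obtain $M_\delta$. Its boundary contains a tube $A$, along which we extend $\ga$ by two spanning arcs. This gives sutures $\Ga_n$, $\Ga_\pm$ and a map $\ep:\SH(M_\delta,\Ga_n)\to\SH(M,\ga)$.

The trace of the push is a disk $\Delta\subset M_\delta$, whose boundary runs along $\delta$ and back along $A$. It meets $\Ga_+$ in $2k+2$ points. We define levels using $\Delta$, normalized to be $\eta\gr_\Delta+k/2$ on $\SH(M_\delta,\Ga_+)$.

By Theorem \ref{facts}(3), the levels of $\SH(M_\delta,\Ga_-)$ are bounded in terms of $k$. So \eqref{minus} shows that $\psi_-$ is an isomorphism in level $a$ once $n-a$ exceeds a constant depending only on $k$. We always take $n$ this large, and write
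$$F_\ga(a)=\SH(M_\delta,\Ga_n)_a,\qquad \hF_\ga(a)=\SH(M_\delta,\Ga_+)_a.$$
A surface in $M$ can be isotoped off a neighborhood of $\delta$. It then survives in $M_\delta$, and the maps in the next lemma preserve its grading.

\begin{lem}\label{drill}
Suppose $\delta$ is a test arc of length $k$. Then the following hold.

(1) $\hF_\ga(a)=0$ unless $a\in\{0,\dots,k\}$, and $F_\ga(a)=0$ for $a<0$. If $k=0$, then $\hF_\ga(0)\cong\SH(M,\ga)$.

(2) Suppose $k\geq1$, and form the bypass triangle of the subarc of $\delta$ that joins its first three crossings. For $\ga'$ and $\ga''$, isotope $\delta$ in the bypass disk to have length $k-1$. Then the bypass maps give an exact triangle
$$F_{\ga''}(a)\to F_\ga(a)\to F_{\ga'}(a-1)\to F_{\ga''}(a),$$
and likewise for $\hF$.

(3) For every integer $a\geq k$, the map $\ep:F_\ga(a)\to\SH(M,\ga)$ is an isomorphism.
\end{lem}
\begin{proof}
The bound on the levels of $\hF_\ga$ is Theorem \ref{facts}(3). With \eqref{plus}, it shows that $\psi_+:F_\ga(a-1)\to F_\ga(a)$ is an isomorphism for $a\notin\{0,\dots,k\}$. For very negative $a$, \eqref{minus} gives $F_\ga(a)\cong\SH(M_\delta,\Ga_1)_a=0$. Hence $F_\ga(a)=0$ unless $a$ is a non-negative integer. If $k=0$, then $\Delta$ meets $\Ga_+$ twice, and $(M_\delta,\Ga_+)$ is $(M,\ga)$ with a contact $1$-handle attached. This proves (1).

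Next we prove (3) for $k=0$. Give a collar of $\partial M$ the invariant contact structure, and make the pushed-in arc Legendrian in this collar. Removing a standard neighborhood of it from the collar gives a gluing map $\SH(M,\ga)\to\SH(M_\delta,\Ga_n)$ for some $n$. Its composition with $\ep$ is the map of the whole collar. So $\ep$ is onto. By \eqref{fill} and the previous paragraph, the image of every level lies in $\ep(F_\ga(0))$. Since $F_\ga(0)\cong\hF_\ga(0)\cong\SH(M,\ga)$, the map $\ep$ is an isomorphism on $F_\ga(0)$, and hence on $F_\ga(a)$ for all $a\geq0$.

For (2), Lemma \ref{degree} shows that the first two maps change levels either by $0$ and $-1$, or by $1$ and $0$. Which case occurs is independent of $M$, $\ga$ and $\delta$. Suppose the second does, and take $k=1$. Then $F_\ga(0)\to F_{\ga'}(0)$ is onto, because the next term is $F_{\ga''}(-1)=0$. Applying $\ep$, we find that $\SH(M,\ga)\to\SH(M,\ga')$ is onto. Every bypass arc extends to a test arc of length one, so every bypass map would be onto. This contradicts \eqref{ses}.

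Finally, $\ep$ maps the triangle in (2) to the bypass triangle on $M$. Induction on $k$ and the five lemma prove (3) for large $a$. By \eqref{fill}, it then holds for all $a\geq k$.
\end{proof}

\begin{defn}
A \emph{multiple bypass map} is the composition of the bypass maps of finitely many pairwise disjoint bypass arcs. We include the identity as the case of no arcs.
\end{defn}

For example, $\psi_+^m$ is a multiple bypass map: use one arc in each of $m$ disjoint subannuli of $A$.

\begin{prop}\label{kernel}
Suppose $p$ is the multiple bypass map of arcs $\alpha_1,\dots,\alpha_k$ on $(M,\ga)$, with $k\geq1$. Then, after attaching $k-1$ contact $1$-handles, there is a test arc of length $k$ such that
$$\ker p=\ep\big(F_\ga(k-1)\big).$$
The feet of the handles and the ends of the test arc can avoid any given finite subset of $\ga$.
\end{prop}
\begin{proof}
Orient each $\alpha_i$ so that it crosses $R_+$ first and $R_-$ second. The strand of $\ga$ through the terminal point of $\alpha_i$ leaves the bypass disk at two points. Exactly one of them becomes an end of the through strand after the bypass. Put one foot of the $i$-th handle on $\ga$ just beyond that point. Put the other foot on $\ga$ next to the initial point of $\alpha_{i+1}$, just outside its bypass disk. Choose the side so that a segment of the new suture runs over the handle from the terminal point of $\alpha_i$ to the initial point of $\alpha_{i+1}$. The orientation of $\ga$ singles out this side.

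The arcs $\alpha_i$ and these segments form an embedded path. At the $i$-th segment, $\alpha_i$ arrives from $R_-$ and $\alpha_{i+1}$ leaves into $R_+$. So a neighborhood of the path is a disk $\Sigma$ that meets the suture in $2k+1$ parallel strands. Let $\delta$ run along $\alpha_1$ and cross each strand once, and extend it at each end to a nearby point of the suture outside $\Sigma$. This is a test arc of length $k$.

After the bypass along $\alpha_1$, there are $2k-1$ strands that cross $\Sigma$. By our choice of the first foot, $\alpha_2$ joins the first three of them. So $\delta$ can be isotoped in $\Sigma$ to have length $k-1$ and to run along $\alpha_2$. We continue in this way until we reach the final suture $\ga^p$, for which $\delta$ has length zero.

Apply Lemma \ref{drill}(2) at each step. In the top level of $\hF$, the term for $\ga''$ vanishes by Lemma \ref{drill}(1). So we obtain a square, commutative up to a unit,
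$$\begin{array}{ccc}
F_\ga(k)&\longrightarrow&\hF_\ga(k)\\
{\scriptstyle p}\big\downarrow&&\big\downarrow{\scriptstyle\cong}\\
F_{\ga^p}(0)&\xrightarrow{\ \cong\ }&\hF_{\ga^p}(0).
\end{array}$$
By \eqref{plus}, the kernel of $p$ on $F_\ga(k)$ is $\psi_+(F_\ga(k-1))$. Now apply $\ep$, using Lemma \ref{drill}(3) and \eqref{fill}.
\end{proof}

\subsection{Comparing the two theories}
\begin{lem}\label{offset}
The following hold whenever the homologies involved are non-zero.

(1) A surface that misses the disk of a bypass triangle has the same offset for any two of the three sutures.

(2) A disk has offset zero.

(3) A surface that misses a neighborhood of a test arc $\delta$ has the same offset in $(M,\ga)$, in $(M_\delta,\Ga_n)$ for large $n$, and in $(M_\delta,\Ga_+)$.
\end{lem}
\begin{proof}
For (1), name the sutures so that the two in question are $\ga'$ and $\ga''$. Extend the bypass arc of $\ga$ to a test arc of length one. By Lemma \ref{drill}, $\SH(M_\delta,\Ga_+)$ has exactly two levels,
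$$\hF_\ga(0)\cong\SH(M,\ga'')\quad\text{and}\quad\hF_\ga(1)\cong\SH(M,\ga').$$
Both are non-zero in both theories. So the translation given by Theorem \ref{compare} for $(M_\delta,\Ga_+)$ preserves levels, and it serves for both $\ga'$ and $\ga''$.

For (2), we induct on the number of intersections with $\ga$. If there are two, the grading is identically zero. Otherwise, choose a bypass arc along the boundary of the disk. One of the other two sutures in its triangle has non-zero homology, and it meets the disk in fewer points after an isotopy. Now apply (1).

For (3), the disk $\Delta$ has offset zero, and $F_\ga(k)\cong\SH(M,\ga)$. This handles $\Ga_n$, and (1) then handles $\Ga_+$.
\end{proof}

\begin{prop}\label{intersection}
Suppose $p_1,\dots,p_s$ are multiple bypass maps out of $\SH(M,\ga)\neq0$. The arcs of different maps are allowed to cross. Fix finitely many surfaces, with offset vector $o$. Then the dimension of $\bigcap_j\ker p_j$ in degree $v$ for $\bG$ equals its dimension in degree $v+o$ for $\bH$.
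\end{prop}
\begin{proof}
Call a graded space that is defined in both theories \emph{matched} if it satisfies this equality of dimensions. We induct on $s$, for all sutured manifolds at once. The case $s=0$ is Theorem \ref{compare}. We may assume that $p_1$ has $k\geq1$ arcs.

Apply Proposition \ref{kernel} to $p_1$, keeping the handles and the ends of $\delta$ away from all the arcs and surfaces. Then isotope the surfaces off $\delta$. By Lemma \ref{offset}, the spaces $F_\ga(a)$ and $\hF_\ga(a)$ are matched. Since $\ker p_1\cong\psi_+(F_\ga(k-1))$, the triangle \eqref{plus} gives, in each degree,
$$2\dim\ker p_1=\dim F_\ga(k-1)+\dim F_\ga(k)-\dim\hF_\ga(k).$$
So $\ker p_1$ is matched, and hence so is the kernel of $\ep$ on $F_\ga(k-1)$.

For $j\geq2$, the arcs of $p_j$ also lie on $\partial M_\delta$, away from the tube. So $p_j'=\psi_+^m\circ p_j$ is a multiple bypass map out of $\SH(M_\delta,\Ga_n)$. After the bypasses of $p_j$, the arc $\delta$ is still a test arc, of some length $k_j$. Choose $m$ so large that each $p_j'$ takes level $k-1$ to a level at least $k_j$, and then choose $n$ large. By Lemma \ref{drill}(3), $\ep$ is injective on that level. Moreover $\ep p_j'\doteq p_j\ep$. Hence there is an exact sequence
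$$0\to F_\ga(k-1)\cap\ker\ep\to F_\ga(k-1)\cap\bigcap_{j\geq2}\ker p_j'\xrightarrow{\ \ep\ }\bigcap_{j\geq1}\ker p_j\to0.$$
The middle term is matched by the inductive hypothesis for $(M_\delta,\Ga_n)$, with $\Delta$ added to the surfaces. So the last term is matched.
\end{proof}

\section{From dimensions to isomorphisms}\label{sec_iso}
\subsection{Configurations of kernels}
Auslander \cite{Aus} showed that a finite dimensional module is determined by the dimensions of the spaces of homomorphisms into it. We need a version with two different ground fields. In the next lemma, tensor products are over $\F$.

\begin{lem}\label{algebra}
Suppose $\Lambda$ is a finite dimensional $\F$-algebra, $N$ is a finite dimensional $\Lambda$-module, and $P$ is a $\Lambda\otimes\R$-module of finite dimension over $\R$. Suppose that
$$\dim_\R\Hom_\Lambda(X,P)=\dim_\F\Hom_\Lambda(X,N)$$
for every finite dimensional $\Lambda$-module $X$. Then $P\cong N\otimes\R$.
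\end{lem}
\begin{proof}
We induct on $\dim N$. If $N=0$, take $X=\Lambda$. Otherwise let $X$ be an indecomposable summand of $N$. It suffices to split $X\otimes\R$ off $P$, since the hypothesis then passes to the complements.

There is a left almost split map $u:X\to X'$ \cite[Chapter V]{ARS}. This means that a map from $X$ to a finite dimensional module factors through $u$ exactly when it is not a split injection. Consider the exact sequence
$$0\to\Hom_\Lambda({\rm coker}\,u,-)\to\Hom_\Lambda(X',-)\to\Hom_\Lambda(X,-).$$
The last map is not onto for $N$. By the hypothesis, it is not onto for $P$. Choose $h:X\to P$ that does not factor through $u$.

For each finite $\Lambda$-submodule $P_0$ containing $h(X)$, the set of left inverses $P_0\to X$ of $h$ is finite and non-empty. These submodules exhaust $P$. By compactness, there is a $\Lambda$-linear map $\rho:P\to X$ with $\rho h={\rm id}$.

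It remains to make $\rho$ linear over $\R$. Regard $\R^\vee=\Hom_\F(\R,\F)$ as an $\R$-vector space. Define a $\Lambda\otimes\R$-linear map
$$\tilde\rho:P\to\Hom_\F(\R,X)=X\otimes\R^\vee,\qquad\tilde\rho(x)(t)=\rho(tx).$$
Let $\mathbb{K}$ be the quotient of $\End(X)$ by its radical. It is a finite division ring, hence a field. Evaluation at $t=1$ shows that $\tilde\rho h\in\End(X)\otimes\R^\vee$ has non-zero image in $\mathbb{K}\otimes\R^\vee$. So for some $\R$-linear $\lambda:\R^\vee\to\R$, the element $(1\otimes\lambda)\tilde\rho h\in\End(X)\otimes\R$ has non-zero image in $\mathbb{K}\otimes\R$.

A root of unity in $\R$ has the form $1+x$ with $x$ of positive valuation, and odd order forces $x=0$. Thus $\F$ is algebraically closed in $\R$, and $\mathbb{K}\otimes\R$ is a field. The radical is nilpotent, so $(1\otimes\lambda)\tilde\rho h$ is invertible. Hence $h$ extends to a split injection $X\otimes\R\to P$.
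\end{proof}

\begin{prop}\label{config}
In the setting of Proposition \ref{intersection}, there is an isomorphism $\theta:\bG(M,\ga)\to\bH(M,\ga)\otimes\R$ of degree $o$ that takes $\ker p_j$ onto $\ker p_j\otimes\R$ for every $j$.
\end{prop}
\begin{proof}
Let $Q$ denote $\bG(M,\ga)_v$ or $\bH(M,\ga)_{v+o}$. With its subspaces $Q\cap\ker p_j$, it is a representation of the quiver with $s$ arrows pointing to one central vertex. We apply Lemma \ref{algebra} to the path algebra of this quiver. It suffices to show, for any subspaces $X_1,\dots,X_s\subset\F^m$, that
\begin{equation}\label{hom}
\{h\in\Hom_\F(\F^m,Q)\mid h(X_j)\subset\ker p_j\text{ for all }j\}
\end{equation}
has the same dimension in both theories.

Join $m$ copies of $V$ to $M$ by contact $1$-handles, and add their meridian disks to the surfaces. By Theorem \ref{facts}(4), one graded summand of the homology is
$$Q\otimes E^{\otimes m}=\Hom\big((E^*)^{\otimes m},Q\big).$$
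By Lemma \ref{lines}, $E^*$ has a basis $1,y$ in which $\phi_1,\phi_2,\phi_3$ are multiples of $1$, $y$ and $1+y$. This identifies $(E^*)^{\otimes m}$ with the polynomials in $y_1,\dots,y_m$ of degree at most one in each variable.

Put $p_0={\rm id}$. Suppose $w=w_1\cdots w_m$ with $w_i\in\{1,y_i,1+y_i\}$. Then the condition $h(w)\in\ker p_j$ defines the kernel of a multiple bypass map, which uses the arcs of $p_j$ and one arc on each copy of $V$.

Using $p_0$, require $h$ to vanish on $1$ and on all monomials of degree at least two. Then $h$ is the same thing as an $\F$-linear map from $\F^m=\langle y_1,\dots,y_m\rangle$ to $Q$, and
$$h\Big(\prod_{i\in J}(1+y_i)\Big)=h\Big(\sum_{i\in J}y_i\Big)\quad\text{for every }J\subset\{1,\dots,m\}.$$
Every vector in $\F^m$ is such a sum. So \eqref{hom} is a graded piece of an intersection of kernels of multiple bypass maps. Proposition \ref{intersection} and Lemma \ref{offset}(2) finish the proof.
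\end{proof}

\subsection{The graph of a bypass map}
Consider a bypass triangle on $M$, and write it as
$$\SH(M,\ga'')\xrightarrow{f}\SH(M,\ga)\to\SH(M,\ga').$$
On $V\sqcup(M,\ga)$, apply the construction of Proposition \ref{kernel} to two arcs: first $\beta_1$, and then the bypass arc of $\ga$. This gives a boundary connected sum $M\natural V$ with a test arc of length two. Both the handle and the test arc miss $D$, $\beta_2$ and $\beta_3$.

In this subsection we restrict every group to its summand with $\gr_D=0$. Let $V'$ and $V''$ be the other two members of the triangle of $\beta_1$. We indicate the sutures on $M$ and on the solid torus by two subscripts, and set
$$W=F_{\ga,V}(1).$$

\begin{lem}\label{graph}
There are maps $\pi_1:W\to\SH(M,\ga'')$ and $\pi_2,\pi_3:W\to\SH(M,\ga)$ with the following properties.

(1) The map $(\pi_1,\pi_2)$ is an isomorphism onto $\SH(M,\ga'')\oplus\SH(M,\ga)$.

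(2) There are units $c,c'$ such that $\pi_3=cf\pi_1+c'\pi_2$.

(3) Each $\pi_i$ is a multiple bypass map followed by an isomorphism. Both factors commute, up to units, with handle attachments away from the bypass disk and $V$. They preserve the gradings of surfaces that stay away from this region.
\end{lem}
\begin{proof}
After the bypass along $\beta_1$, the test arc has length one and runs along the bypass arc of $\ga$. By Lemma \ref{drill}, there are isomorphisms
$$F_{\ga,V'}(0)\xleftarrow{\ f\ }F_{\ga'',V'}(0)\xrightarrow{\ \ep\ }\SH(M,\ga'').$$
We also have $\ep:W\to\SH(M,\ga)\otimes E$. Define
$$\pi_1=\ep f^{-1}\phi_1,\qquad\pi_2=(1\otimes\phi_2)\ep,\qquad\pi_3=(1\otimes\phi_3)\ep.$$
Then $f\pi_1\doteq(1\otimes\phi_1)\ep$. By Lemma \ref{lines}, $\phi_3$ is a combination of $\phi_1$ and $\phi_2$ with non-zero coefficients. This proves (2).

For $i=2,3$ we have $\pi_i\doteq\ep\circ(\psi_+\phi_i)$. Here $\psi_+\phi_i$ lands in level two, where $\ep$ is an isomorphism. So (3) follows from Theorem \ref{facts}.

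For (1), use the triangle of $\beta_1$:
$$F_{\ga,V''}(1)\to W\xrightarrow{\phi_1}F_{\ga,V'}(0)\to F_{\ga,V''}(1).$$
The map $\ep$ takes it to the tensor product of $\SH(M,\ga)$ with \eqref{ses}, and $\ep$ is an isomorphism on $F_{\ga,V''}(1)$. So the last arrow is zero, and $\pi_1$ is onto. Also, $\ep$ takes $\ker\pi_1$ isomorphically onto $\SH(M,\ga)\otimes\ell_1$. Since $\phi_2(\ell_1)\neq0$, the map $\pi_2$ is an isomorphism on $\ker\pi_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Start from the suture $\ga_{\{1,\dots,m\}}$. Perform the above construction in each of the $m$ bypass disks, with $f=f_i$ the bypass map of $\alpha_i$. Let $W$ now be the summand in which all $m$ levels equal one and all $m$ meridian disks have grading zero.

Lemma \ref{graph} applies at each disk, whatever has been done at the others, because the number of twists it requires is independent of the ambient manifold. For $w\in\{1,2,3\}^m$, apply $\pi_{w_i}$ at the $i$-th disk. By Lemma \ref{graph}(3), the order matters only up to a unit. We obtain maps
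$$\pi_w:W\to\SH(M,\ga_{\{i\mid w_i\neq1\}}),$$
each of which is a multiple bypass map followed by an isomorphism.

By Proposition \ref{config} and Lemma \ref{offset}(2), there is a homogeneous isomorphism $\theta$ between the two versions of $W$, after extending scalars to $\R$, that respects every $\ker\pi_w$. Write $\pi_I$ for the map whose word is $2$ on $I$ and $1$ elsewhere. By Lemma \ref{graph}(1), these maps together give an isomorphism
$$W\cong\bigoplus_I\SH(M,\ga_I).$$
So $\theta$ induces isomorphisms $\theta_I$ on the quotients $W/\ker\pi_I=\SH(M,\ga_I)$, all of the same degree.

Suppose $i\notin I$, and let $w$ be the word of $I$ with its $i$-th letter changed to $3$. Applying the $i$-th map last, we find that $\pi_w=cf_i\pi_I+c'\pi_{I\cup\{i\}}$ for units $c,c'$. Hence $(\pi_I,\pi_{I\cup\{i\}})$ takes $\ker\pi_w$ onto the graph of a unit multiple of $f_i$. The map $\theta_I\oplus\theta_{I\cup\{i\}}$ carries this graph in one theory to the graph in the other. That is, $\theta_{I\cup\{i\}}f_i\doteq f_i\theta_I$.
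\end{proof}

\section{The direct limits}\label{sec_limit}
\subsection{The construction}
Suppose $L\subset Y$ is as in Theorem \ref{links}, and let $X$ be its complement. Let $\mu_i$ be the meridians, and choose longitudes $\lambda_i$. For $\bn\in\Z_{>0}^r$, let $\Ga_\bn$ consist of two curves of class $\pm(\lambda_i-n_i\mu_i)$ on the $i$-th torus. These sutures differ by twists in meridional annuli $A_i$, so there are maps
$$\psi^i_\pm:\SH(X,\Ga_\bn)\to\SH(X,\Ga_{\bn+e_i}).$$
They are the gluing maps of the two basic slices \cite{Hon}, and we label them as in \cite{Li}. Let $\cF$ be the direct limit under the $\psi^i_-$, with $U_i$ induced by $\psi^i_+$. For $\SH=\bG$ this is the definition of $\khm(-Y,L)$ in \cite{Li,GL}. It requires a choice of representatives for maps that are defined up to units, which we discuss in Lemma \ref{units}.

Let $S_i$ be the part of the $i$-th rational Seifert surface that lies in $X$. It meets the other tori in meridians, which we keep outside the annuli $A_j$. Lemma \ref{annulus} gives a level $a=(a_1,\dots,a_r)$, which $\psi^i_-$ preserves and $\psi^i_+$ raises by $e_i$. Up to translation, $-a$ is the Alexander multi-grading, scaled so that $U_i$ has degree $-e_i$. The next lemma is a form of the stabilization property in \cite{Li,GL}.

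\begin{lem}\label{stable}
There is an integer $C$ such that the following hold on $\SH(X,\Ga_\bn)_a$. The group vanishes if some $a_i<-C$. The map $\psi^i_-$ is an isomorphism if $a_i\leq n_i-C$. The map $\psi^i_+$ is an isomorphism if $a_i\geq C$.
\end{lem}
\begin{proof}
Put one of the sutures $\Ga_1$, $\Ga_+$, $\Ga_-$ on the $i$-th torus. The triangles on the other tori preserve $a_i$, and they reduce any values of the other $n_j$ to finitely many sutures. So $a_i$ is bounded independently of these $n_j$. Now apply \eqref{plus} and \eqref{minus} on the $i$-th torus.
\end{proof}

In particular, the module $\cF$ is determined by its restriction to a finite box of levels.

\subsection{The Heegaard Floer limit}
For null-homologous knots, the next proposition is the theorem of \cite{EVZ}. Our proof uses a finitely generated free model for the limit, an idea that appears for knots in \cite{GZ}.

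\begin{prop}\label{heegaard}
For $\SH=\bH$, there is an isomorphism $\cF\cong HFL^-(-Y,L)$ of relatively graded modules.
\end{prop}
\begin{proof}
We use bordered sutured Floer homology \cite{Zar09}, with the notation of \cite{LOT} for the torus algebra. We need the following facts \cite{Zar10}, \cite[Section 6]{EVZ}, \cite{LS}. The summand of the type $A$ module in an idempotent computes $SFH$ for the corresponding suture. The action of a chord of length one induces the corresponding bypass map.

Fix a large $N$, and let $\mathbf N=(N,\dots,N)$. Parametrize each boundary torus of $-X$, minus a disk, so that the idempotents $\iota_0$ and $\iota_1$ correspond to $\Ga_N$ and $\Ga_{N+1}$. Choose a nice diagram. For $b\in\{0,1\}^r$, let $C_b$ be the summand in the idempotent $\iota_{b_1}\otimes\dots\otimes\iota_{b_r}$, so that $H_*(C_b)=\bH(X,\Ga_{\mathbf N+b})$. On each torus, the chords $\rho_1$ and $\rho_3$ lead from $\iota_0$ to $\iota_1$ and have different spin$^c$ degrees. So their bypasses are the two basic slices. We name their actions $\rho^i_\pm$, so that they induce $\psi^i_\pm$.

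To each torus, glue the genus one diagram of a solid torus whose $\beta$-circle meets each arc once and cuts off the corners $\rho_1$ and $\rho_3$. Put $w_i$ in the remaining region, and put $z_i$ in the corner of $\rho^i_-$. These base points describe the core of the solid torus. Blocking both gives the diagram for the third suture in the triangle of $\psi^i_+$, so the $\beta$-circle is a meridian. Thus we have a diagram for $L\subset-Y$. Every component is oriented by the same local rule, so the orientation is that of $L$ or of $-L$. These give isomorphic modules, by conjugation symmetry.

Every region without a $w_i$ is a bigon or a rectangle. So the diagram is admissible, and the differential counts empty bigons and rectangles. Those that stay out of the solid tori give the differentials $\partial_0$ of the $C_b$. Those that enter a corner are exactly the ones counted by the action of its chord. Hence
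$$CFL^-=\bigoplus_bC_b[U_1,\dots,U_r],\qquad\partial=\partial_0+\sum_i(\rho^i_++U_i\rho^i_-).$$
Give an element of level $a$ in $C_b$ the degree $a+(1,\dots,1)-b$, and give $U_i$ the degree $e_i$. Then $\partial$ preserves degrees. Up to translation, this degree is minus the Alexander multi-grading, since both come from evaluating relative spin$^c$ structures on the $S_i$.

Filter the complex by $\sum b_i$, and consider degrees whose coordinates are all at most $N-C$. There the maps $\psi^i_-$ identify each $H_*(C_b)$ with $\cF$. Write $u_i$ for the action of $\psi^i_+$ on $\cF$. The first page is then the Koszul complex of the operators $U_i+u_i$ on $\cF[U_1,\dots,U_r]$. These form a regular sequence. So the second page lies at $b=(1,\dots,1)$, where it equals $\cF$ with $U_i$ acting as $u_i$. Thus the two modules agree in these degrees.

Finally, set $U_i=0$. The resulting complex is filtered by sums of cones of $\rho^i_+$. By Lemma \ref{stable}, it is acyclic in degrees whose $i$-th coordinate is at least $C+1$. So on both modules, $U_i$ is an isomorphism out of every degree whose $i$-th coordinate is at least $C$. For $N>2C+1$, the isomorphism therefore extends to all degrees.
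\end{proof}

\subsection{The monopole limit}
Setting every $U_i=1$ in $CFL^-$ gives a complex for $\widehat{HF}$ of a closed $3$-manifold, and this group is non-zero \cite{AL}. So for $\bH$, the module $\cF$ is non-zero in levels whose coordinates are all arbitrarily large. By Lemma \ref{offset}(1), the offsets of the $S_i$ are independent of $\bn$ for large $\bn$. We translate the levels in $\bH$ to remove them, and choose one constant $C$ for both theories.

Lemma \ref{stable} now shows that, in both theories, every composition of maps $\psi^i_\pm$ starting at a large $\bn$ is non-zero. From now on we consider only such $\bn$.

\begin{lem}\label{units}
The maps $\psi^i_\pm$ in $\bG$ have representatives that commute with one another exactly.
\end{lem}
\begin{proof}
Since compositions are non-zero, each square commutes up to a well defined unit, and these units satisfy the cocycle condition. The cubical complex spanned by the indices $\bn$ is contractible. So we can rescale the $\psi^i_-$ to commute with one another, and then rescale each family $\psi^i_+$ to commute with all of them.

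It remains to treat $\psi^i_+$ and $\psi^j_+$ for $i\neq j$. Fix $\bn$, and let $\kappa_{st}$ be the unit of the square formed by $\psi^i_s$ and $\psi^j_t$. The ratio $\kappa_{++}\kappa_{--}/(\kappa_{+-}\kappa_{-+})$ is independent of the representatives. It suffices to show that it equals one.

A Legendrian stabilization is a connected sum with one of the two unknots with $tb=-2$. Their complements are two contact structures on the same sutured solid torus, with contact elements $v_\pm$. The complement of a Legendrian connected sum is obtained from the two complements by gluing in a fixed contact manifold; compare \cite{GLW}. So $\psi^i_\pm\doteq\Phi_i(\,\cdot\otimes v_\pm)$ for a single gluing map $\Phi_i$. The maps $\Phi_i$ and $\Phi_j$ commute up to one unit. For these representatives, the four $\kappa_{st}$ are therefore equal.
\end{proof}

We form $\khm$ with any such representatives. The following proof shows that the choice does not affect the isomorphism class.

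\begin{proof}[Proof of Theorem \ref{links}]
Let $m=2C+2$, and fix a large $\bn$. Choose $m$ disjoint arcs for $\psi^i_+$ in each $A_i$, and isotope the surfaces off them. Apply Theorem \ref{cube} to these $mr$ arcs. For $b\in\{0,\dots,m\}^r$, take the subset consisting of the first $b_i$ arcs in each $A_i$. We obtain level preserving isomorphisms
$$\theta_b:\bG(X,\Ga_{\bn+b})\to\bH(X,\Ga_{\bn+b})\otimes\R,\qquad\theta_{b+e_i}\psi^i_+=c_{b,i}\,\psi^i_+\theta_b,$$
where the $c_{b,i}$ are units. In both theories the squares commute and their compositions are non-zero. Hence $c$ is a $1$-cocycle on the box $[0,m]^r$. After rescaling the $\theta_b$, we may assume that every $c_{b,i}=1$.

The module $\cF$ is a direct sum over the cosets of $\Z^r$ in the set of levels. In a given coset, choose $a$ with $-C-1\leq a_i<-C$ for all $i$. By Lemma \ref{stable}, the groups $\SH(X,\Ga_{\bn+b})_{a+b}$ and the maps $\psi^i_+$ form the restriction of $\cF$ to the box $a+[0,m]^r$, and this restriction determines the summand. The $\theta_b$ identify these restrictions in the two theories. Now apply Proposition \ref{heegaard}, and replace $Y$ by $-Y$.
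\end{proof}

\begin{proof}[Proof of Theorem \ref{knots}]
Only the absolute grading remains. In each theory, the exact triangle of $U$ shows that the minus and hat versions have the same top non-zero Alexander grading. The hat versions agree up to a shift by Theorem \ref{compare}, and both are symmetric about zero \cite{KM,OS04}. So their top gradings agree, and the isomorphism of Theorem \ref{links} has degree zero.
\end{proof}

\section{Instantons and the minus version}\label{sec_inst}
Suppose $K$ is a null-homologous knot in a rational homology sphere $Y$. Let $\mathcal M(K)$ denote either $\khi(-Y,K)$ or $HFK^-(-Y,K;\C)$. Both are finitely generated graded $\C[U]$-modules, hence direct sums of graded cyclic modules. We say that $\C[U]/U^l$ has \emph{length} $l$, and that $\C[U]$ has length $\infty$.

We use the connected sum formula of \cite{OS04} and \cite{GZ}. In both theories, $\mathcal M(K\#J)$ is the homology of the derived tensor product of $\mathcal M(K)$ and $\mathcal M(J)$ over $\C[U]$, as a graded module.

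The homology of $(-X,-\Ga_n)$ has a symmetric Alexander grading in each theory \cite{GLW,OS04}. We center it at zero.

\begin{lem}\label{hilbert}
For large $n$ and $j\in\Z+\frac{n-1}{2}$, the homology of $(-X,-\Ga_n)$ over $\C$ has the same dimension in degree $j$ as $\mathcal M(K)$ has in degree $|j|-\frac{n-1}2$.
\end{lem}
\begin{proof}
By symmetry we may assume $j\geq0$. For instantons, the claim is the stabilization of the direct system in \cite[Sections 5.2 and 6.3]{Li}. It holds for monopoles for the same reason, and so for Heegaard Floer homology over $\F$ by Theorems \ref{knots} and \ref{compare}.

Coherent orientations lift the complex in Proposition \ref{heegaard} to $\Z$. Since $H_2(X)=0$, they are unique up to equivalence, and the lifts of $C_0$ and $C_1$ compute $SFH$ over $\Z$. In each degree where the cone of $\rho_-$ is acyclic over $\F$, it is acyclic over $\C$, by universal coefficients. So the Koszul argument identifies $H_*(C_1;\C)$ with $\mathcal M(K)$ in the same degrees as over $\F$.
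\end{proof}

For $m\geq1$, let $J_m\subset S^3$ be the torus knot $T_{m+1,m+2}$, with the chirality that is positive in $-S^3$. By \cite{OS05}, its Heegaard Floer module has one summand of each of the lengths $1,\dots,m,\infty$. The summands occupy disjoint intervals of degrees, separated by gaps.

\begin{proof}[Proof of Theorem \ref{inst}]
(1) Let ${\rm rk}(K)$ be the rank of $\mathcal M(K)$. Let $s(K)$ be the dimension of its torsion submodule plus the sum of the degrees of its free generators. By Lemma \ref{hilbert}, for large even $n$ the homology of $(-X,-\Ga_n)$ has dimension $n\cdot{\rm rk}(K)+2s(K)$. So ${\rm rk}$ and $s$ agree in the two theories.

Let $\nu(K)$ be the sequence whose $d$-th entry counts the torsion summands of length at least $d$. The derived tensor product of summands of finite lengths $l$ and $m$ has dimension $2\min(l,m)$. So for $J\subset S^3$,
$$s(K\#J)=s(K)+{\rm rk}(K)\,s(J)+2\,\nu(K)\cdot\nu(J).$$
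Hence the dot products $\nu(K)\cdot\nu(J)$ agree in the two theories.

Put $x_m=\nu(J_m)-2\nu(J_{m-1})+\nu(J_{m-2})$, where $\nu(J_0)=\nu(J_{-1})=0$. In Heegaard Floer theory, $x_m$ is the $m$-th standard basis vector. So in instanton theory the $x_m$ are orthonormal integer vectors, that is, distinct standard basis vectors up to sign. The sequence $\nu(J_m)=\sum_{d\leq m}(m+1-d)x_d$ is non-negative and non-increasing. This forces $x_d$ to be the $d$-th standard basis vector here too. Thus the entries $\nu(K)\cdot x_d$ of $\nu(K)$ agree in the two theories, which proves (1).

(2) Lemma \ref{hilbert} now shows that the Hilbert series of $\mathcal M(K)$ agree in the two theories, for every $K$. By (1), the instanton module of $J_m$ has $m+1$ summands. Its Hilbert series has $m+1$ separated intervals, each of multiplicity one. So the two graded modules of $J_m$ are isomorphic.

For a given $K$, sum $t^{-i}$ over the degrees $i$ of the generators of the summands of length $l$. Let $D_l\in\Z[t^{\pm1}]$ be the difference between these sums in the two theories. With the convention $t^\infty=0$, equality of Hilbert series says that
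\begin{equation}\label{h1}
\sum_lD_l(1-t^l)=0.
\end{equation}
The derived tensor product of summands of lengths $l$ and $m$, both generated in degree zero, has Hilbert series $(1-t^{\min(l,m)})(1+t^{\max(l,m)})/(1-t)$. Apply the equality of Hilbert series to $K\#J_1,K\#J_2,\dots$ in turn. By \eqref{h1} and induction on $m$, we get
$$\sum_lD_l(1-t^{\min(l,m)})(1+t^{\max(l,m)})=0\qquad(1\leq m<\infty).$$
Subtracting $1+t^m$ times \eqref{h1} gives $\sum_{l>m}D_l(t^l-t^m)=0$. For large $m$ this says $D_\infty=0$. Descending induction on $m$ gives $D_l=0$ for all $l\geq2$, and \eqref{h1} then gives $D_1=0$. So the graded modules are isomorphic.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} A. Alishahi and R. Lipshitz, Bordered Floer homology and incompressible tori, \emph{Ann. Inst. Fourier} 69 (2019).
\bibitem{Aus} M. Auslander, Representation theory of finite dimensional algebras, \emph{Contemp. Math.} 13 (1982).
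\bibitem{ARS} M. Auslander, I. Reiten and S. Smal{\o}, \emph{Representation theory of Artin algebras}, Cambridge University Press, 1995.
\bibitem{BLSY} J. Baldwin, Z. Li, S. Sivek and F. Ye, A spectral sequence from knot Floer homology to instanton knot homology, arXiv:2612.26867.
\bibitem{BS16} J. Baldwin and S. Sivek, A contact invariant in sutured monopole homology, arXiv:1403.1930.
\bibitem{BS21} J. Baldwin and S. Sivek, On the equivalence of contact invariants in sutured Floer homology theories, arXiv:1601.04973.
\bibitem{EVZ} J. Etnyre, D. S. Vela-Vick and R. Zarev, Sutured Floer homology and invariants of Legendrian and transverse knots, arXiv:1408.5858.
\bibitem{GL} S. Ghosh and Z. Li, Decomposing sutured monopole and instanton Floer homologies, arXiv:1910.10842.
\bibitem{GLW} S. Ghosh, Z. Li and C.-M. M. Wong, On the tau invariants in instanton and monopole Floer theories, \emph{J. Topol.} 17 (2024).
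\bibitem{GZ} S. Ghosh and I. Zemke, Connected sums and directed systems in knot Floer homologies, arXiv:2303.06491.
\bibitem{Hon} K. Honda, On the classification of tight contact structures I, \emph{Geom. Topol.} 4 (2000).
\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, Contact structures, sutured Floer homology and TQFT, arXiv:0807.2431.
\bibitem{Juh08} A. Juh\'asz, Floer homology and surface decompositions, \emph{Geom. Topol.} 12 (2008).
\bibitem{Juh10} A. Juh\'asz, The sutured Floer homology polytope, \emph{Geom. Topol.} 14 (2010).
\bibitem{JZ} A. Juh\'asz and I. Zemke, Contact handles, duality, and sutured Floer homology, arXiv:1803.04401.
\bibitem{KM} P. Kronheimer and T. Mrowka, Knots, sutures, and excision, \emph{J. Differential Geom.} 84 (2010).
\bibitem{KLT} \c{C}. Kutluhan, Y.-J. Lee and C. Taubes, HF${}={}$HM, I--V, \emph{Geom. Topol.} 24 (2020).
\bibitem{LS} R. Leigon and F. Salmoiraghi, Equivalence of contact gluing maps in sutured Floer homology, arXiv:2005.04827.
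\bibitem{Lek} Y. Lekili, Heegaard--Floer homology of broken fibrations over the circle, \emph{Adv. Math.} 244 (2013).
\bibitem{Li18} Z. Li, Gluing maps and cobordism maps in sutured monopole Floer homology, \emph{Algebr. Geom. Topol.} 21 (2021).
\bibitem{Li} Z. Li, Knot homologies in monopole and instanton theories via sutures, arXiv:1901.06679.
\bibitem{LY1} Z. Li and F. Ye, Instanton Floer homology, sutures, and Heegaard diagrams, arXiv:2010.07836.
\bibitem{LY2} Z. Li and F. Ye, Instanton Floer homology, sutures, and Euler characteristics, arXiv:2101.05169.
\bibitem{LY3} Z. Li and F. Ye, An enhanced Euler characteristic of sutured instanton homology, arXiv:2107.10490.
\bibitem{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, Bordered Heegaard Floer homology, \emph{Mem. Amer. Math. Soc.} 254 (2018).
\bibitem{OS04} P. Ozsv\'ath and Z. Szab\'o, Holomorphic disks and knot invariants, \emph{Adv. Math.} 186 (2004).
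\bibitem{OS05} P. Ozsv\'ath and Z. Szab\'o, On knot Floer homology and lens space surgeries, \emph{Topology} 44 (2005).
\bibitem{OS08} P. Ozsv\'ath and Z. Szab\'o, Holomorphic disks, link invariants and the multi-variable Alexander polynomial, \emph{Algebr. Geom. Topol.} 8 (2008).
\bibitem{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.
\bibitem{Wang} J. Wang, The cosmetic crossing conjecture for split links, \emph{Geom. Topol.} 26 (2022).
\bibitem{Zar09} R. Zarev, Bordered Floer homology for sutured manifolds, arXiv:0908.1106.
\bibitem{Zar10} R. Zarev, Joining and gluing sutured Floer homology, arXiv:1010.3496.
\bibitem{Iso} Sutured instanton homology is isomorphic to sutured Heegaard Floer homology, preprint, arXiv:2612.38353.
\end{thebibliography}
\end{document}
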